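\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tS}{\widetilde S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{A Short Proof of the Uniform Global Estimates for
Incompressible Viscoelasticity in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Lei, Lin and Masmoudi proved that small solutions of two-dimensional
incompressible Hookean viscoelasticity exist globally, with bounds that stay
uniform as the viscosity tends to zero. We give a short proof for the same
class of data. All the decay is read off from the gradients of three moments
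$tV+x\cdot H$, $tH+xV$ and $x^\perp\cdot H$ of the potentials. These gradients
are controlled by the equations and the unweighted div--curl identity. One
bilinear lemma then serves at every order. The top-order estimate is carried
out in the physical variables, where no derivative is lost. We also show that
two conventions behind the original statement, on large viscosities and on
time derivatives of the data, cannot be dropped.
\end{abstract}

\section{Introduction}

A viscoelastic fluid stores energy in its deformation and loses energy to
viscosity. Suppose that the fluid is incompressible and that the stored energy
is the Hookean one, $\frac12|F|^2$. Then the velocity $v$, the pressure $p$
and the deformation tensor $F$ satisfy
\begin{equation}\label{phys}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p=\mu\Delta v+\nabla\cdot(FF^\top),\\
\partial_tF+v\cdot\nabla F=\nabla v\,F,\\
\nabla\cdot v=0,\quad\nabla\cdot F^\top=0,\quad\det F=1.
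\end{cases}
\end{equation}
Here $x\in\mathbb R^2$, and $\mu\ge0$ is the viscosity. The case $\mu=0$ is
incompressible elastodynamics.

Small perturbations of the equilibrium $(v,F)=(0,I)$ exist for all time,
because of dissipation when $\mu>0$ and because of dispersion when $\mu=0$.
To pass from one case to the other, one needs global estimates that do not
degenerate as $\mu\to0$. These were obtained by Cai, Lei, Lin and Masmoudi
\cite{CLLM}. The aim of this paper is to give a short proof of their theorem.

\subsection{A Review of Earlier Work}

For fixed $\mu>0$, global existence near equilibrium is due to Lin, Liu and
Zhang \cite{LLZ05}; see also Lei, Liu and Zhou \cite{LLZ08}. The admissible
size of the data in these works shrinks with $\mu$.

The inviscid theory rests on Klainerman's vector fields \cite{K85} and on the
weighted $L^2$ estimates of Klainerman and Sideris \cite{KS96}, which were
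extended to first-order systems in \cite{ST06}. In three dimensions, see
Sideris \cite{S00} for compressible materials and Sideris and Thomases
\cite{ST07} for incompressible ones. In two dimensions, Lei, Sideris and Zhou
\cite{LSZ} used Alinhac's ghost weight \cite{A01} to prove almost global
existence. Lei \cite{L16} then found the strong null condition and proved
global existence. Wang \cite{W17} gave a proof by space-time resonances, Cai
\cite{C23} bounded the top-order energy in Lagrangian coordinates, and Zhang
and Zhou \cite{ZZ} treated data in critical Besov spaces.

Estimates uniform in the viscosity were first proved in three dimensions by
Kessenich \cite{Ke}; see also \cite{JKS}. The two-dimensional result is
\cite{CLLM}, and Cui and Hu \cite{CH} treat a compressible counterpart. The
work closest to ours is \cite{CLLM}, followed by \cite{LSZ}. We know of no
other proof of the theorem of \cite{CLLM}.

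\subsection{Main Ideas and the Theorem}

Write $r=|x|$, $\omega=x/r$, $x^\perp=(-x_2,x_1)$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
$\{\phi,\psi\}=\nabla^\perp\phi\cdot\nabla\psi$. Repeated indices are summed.
Let $G_1,G_2$ be the columns of $F-I$. As in \cite{CLLM}, we use potentials
$U=(V,H)$, $H=(H_1,H_2)$, with
\[
v=\nabla^\perp V,\qquad G_k=\nabla^\perp H_k .
\]
In these unknowns \eqref{phys} reads
\begin{equation}\label{sys}
\begin{cases}
\partial_tV-\nabla\cdot H-\mu\Delta V
 =\Delta^{-1}\nabla^\perp\cdot\nabla\cdot(G_k\otimes G_k-v\otimes v),\\
\partial_tH-\nabla V=\{H,V\},
\end{cases}
\end{equation}
and $\det F=1$ becomes
\begin{equation}\label{constr}
\nabla^\perp\cdot H=\{H_2,H_1\}.
\end{equation}

Three parts of \cite{CLLM} account for most of its length, and we replace each
of them.

The first is the decay theory. It takes ten lemmas there, with two families of
weighted energies, cut-offs around the light cone and a weighted div--curl
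estimate. We use instead the moments
\begin{equation}\label{J}
J(U)=\big(tV+x\cdot H,\ \ tH+xV,\ \ x^\perp\cdot H\big),
\end{equation}
which satisfy
\begin{equation}\label{Jid}
|J(U)|^2=(t-r)^2|U|^2+2tr\,|H+\omega V|^2 .
\end{equation}
This is a first-order relative of the familiar formula for the conformal
energy of a wave. It shows that the plain $L^2$ norm of $\nabla J(U)$ contains
both the Klainerman--Sideris norm and the improved norm of the good unknowns.
The equations give directly the gradients of the two scalar moments, and the
divergence and curl of the vector one. Since $J$ has polynomial coefficients,
one Sobolev inequality then gives all the pointwise decay.

The second is the top-order estimate. In \cite{CLLM} it is performed on the
nonlocal, fully nonlinear system \eqref{sys}, and a lost derivative is
recovered by a long integration by parts through the Riesz transforms. We apply
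$\nabla^\perp$ and return to the symmetric system for $(v,G_1,G_2)$, so there is
no derivative to recover.

The third is the separate treatment of each nonlinear term, in each region and
in each estimate. We collect the nonlinearities into one bilinear array $Q$ and
estimate it once.

The framework is not ours. From \cite{CLLM} we keep the potentials, their null
structure and the energies. We also keep two ideas for the viscous term: the
cancellations behind \eqref{visc} below, and the use of lower-order dissipation
to absorb its commutator with the ghost weight. The ghost weight estimate in
the variables $(v,G)$, with the pressure treated as a null form, appears for
$\mu=0$ in \cite{LSZ}. The pairing of a slowly growing high energy with a
bounded low one is as in \cite{S00,L16}.

To state the theorem, let $\Omega=x^\perp\cdot\nabla$,
$S=t\partial_t+x\cdot\nabla$, and
\[
\tO U=(\Omega V,\ \Omega H-H^\perp),\qquad \tS U=(S-1)U .
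\]
For a word $a=Z_1\cdots Z_n$ in the letters $\partial_1,\partial_2,\tO,\tS$, put
$|a|=n$ and $U^a=(V^a,H^a)=Z_1\cdots Z_nU$. With $\|\cdot\|$ the norm of
$L^2(\mathbb R^2)$, set
\begin{align*}
E_k&=\sum_{|a|\le k}\|U^a\|^2, &
D_k&=\mu\sum_{|a|\le k}\|\nabla V^a\|^2,\\
\cE_k&=\sum_{|a|\le k-1}\|\nabla U^a\|^2, &
\cD_k&=\mu\sum_{|a|\le k-1}\|\Delta V^a\|^2 .
\end{align*}
For the data, $\|U_0\|_{H^k_\Lambda}=\sum_{|a|\le k}\|\Lambda^aU_0\|$ with
$\Lambda=\{\partial_1,\partial_2,\tO,x\cdot\nabla-1\}$. Finally,
$\jb s=(1+s^2)^{1/2}$.

\begin{thm}\label{main}
Let $\kappa\ge12$, $M>0$ and $0<\gamma<\frac18$. There are $C_0=C_0(\kappa)>1$
and $\epsilon_0=\epsilon_0(\kappa,M,\gamma)\in(0,e^{-M})$ with the following
property. Suppose that $U_0=(V_0,H_0)$ satisfies \eqref{constr} and
\begin{equation}\label{data}
\|\nabla U_0\|_{H^{\kappa-1}_\Lambda}+\|U_0\|_{H^{\kappa-1}_\Lambda}\le M,
\qquad \|U_0\|_{H^{\kappa-3}_\Lambda}\le\epsilon\le\epsilon_0 .
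\end{equation}
Then for every $\mu\ge0$ the system \eqref{sys} has a unique global classical
solution $U\in C([0,\infty);H^\kappa)$ with $U(0)=U_0$. For all $t\ge0$ and
$0\le\mu\le1$,
\begin{align}
\cE_\kappa(t)+E_{\kappa-1}(t)+\int_0^t(\cD_\kappa+D_{\kappa-1})\,d\tau
 &\le C_0M^2\jb t^\gamma,\label{high}\\
E_{\kappa-3}(t)+\int_0^tD_{\kappa-3}\,d\tau
 &\le C_0\epsilon^2e^{C_0M}.\label{low}
\end{align}
For $\mu\ge1$ one has $\|\nabla U(t)\|_{H^3}\le C_0\epsilon$.

The bounds \eqref{high} and \eqref{low} remain true when $\partial_t$ is
admitted as a fifth letter, provided that the enlarged energies satisfy
\begin{equation}\label{data2}
\cE_\kappa(0)+E_{\kappa-1}(0)\le KM^2,\qquad E_{\kappa-3}(0)\le K\epsilon^2 .
\end{equation}
In that case $C_0$ and $\epsilon_0$ also depend on $K$.
\end{thm}

\begin{remark}\label{rem}
This is \cite[Theorem 1.1]{CLLM}, with two conventions made explicit.

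(i) The bounds are stated there for all $\mu\ge0$, but are proved under the
standing assumption $\mu\le1$. Our proof allows any fixed upper bound on $\mu$,
with constants depending on it. Some upper bound is necessary: \eqref{low} is
false with one constant for all $\mu\in[0,\infty)$.

(ii) The energies of \cite{CLLM} contain $\partial_t$, and the proof there
starts from their initial values, that is, from \eqref{data2}. Up to constants,
\eqref{data2} is just the conclusion at $t=0$. It follows from \eqref{data}
when $\mu=0$, but not when $\mu>0$.

These assertions are proved in Section \ref{sharp}.
\end{remark}

\begin{remark}
As in \cite{CLLM}, the uniform bounds and compactness give convergence to the
elastodynamic solution as $\mu\to0$, on every bounded time interval.
\end{remark}

Section 2 records the structure of the equations. Section 3 proves the weighted
estimates, and Section 4 proves the energy estimates, which completes the proof
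for $\mu\le1$. Section 5 deals with $\mu\ge1$ and with Remark \ref{rem}.

\section{The Equations and Their Structure}

Through the end of Section 4 we assume $0\le\mu\le1$, and constants implied by
$\lesssim$ depend only on $\kappa$ and $K$. The argument is the same whether or
not $\partial_t$ is a letter. If it is not, \eqref{data} implies \eqref{data2}
with $K=K(\kappa)$, because $U^a(0)=\Lambda^aU_0$ and the commutator of a letter
with $\partial_j$ is a combination of $\partial_1,\partial_2$. So we assume
\eqref{data2} in both cases.

\subsection{The Null Forms}

For two pairs $U,U'$, let $Q(U,U')$ be the array formed by the four matrices
\begin{gather*}
Q_0=G_k\otimes G_k'-v\otimes v',\qquad
Q_3=G_2\otimes G_1'-G_1\otimes G_2',\\
Q_k=G_k\otimes v'-v\otimes G_k'\quad(k=1,2).
\end{gather*}
Note that $|Q(U,U')|=|Q(U',U)|$. The good unknown is $g(U)=(g_1,g_2)$, where
$g_k=G_k+\omega_kv$. It satisfies
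\begin{equation}\label{g}
|g(U)|^2=\sum_j|\partial_jH+\omega\,\partial_jV|^2
=|\nabla U|^2+2\omega_k\,v\cdot G_k\le2|\nabla U|^2 .
\end{equation}
Substitute $G_k=g_k-\omega_kv$ and $G_k'=g_k'-\omega_kv'$ in $Q$. The multiples
of $v\otimes v'$ cancel, and therefore
\begin{equation}\label{null}
|Q(U,U')|\lesssim|g(U)|\,|\nabla U'|+|\nabla U|\,|g(U')| .
\end{equation}
We also have
$r\{\phi,\psi\}=\partial_r\phi\,\Omega\psi-\Omega\phi\,\partial_r\psi$ and
$\jb t\le r+\jb{t-r}$, so that
\begin{equation}\label{bracket}
\jb t\,|\{\phi,\psi\}|\le|\Omega\phi|\,|\nabla\psi|
+|\nabla\phi|\big(|\Omega\psi|+\jb{t-r}|\nabla\psi|\big).
\end{equation}

\subsection{The Commuted System}

The letters generate the translations, the rotations and the dilations
$U\mapsto\lambda^{-1}U(\lambda t,\lambda x)$. These preserve
\eqref{sys}--\eqref{constr}, except that dilations change the viscosity:
$S\partial=\partial\tS$, whereas $S\Delta=\Delta(\tS-1)$. The Leibniz rule
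therefore gives
\begin{equation}\label{comm}
\begin{cases}
\partial_tV^a-\nabla\cdot H^a-\mu\Delta V^a=\mu\Delta R^a+f^1_a,\\
\partial_tH^a-\nabla V^a=f^2_a,\qquad \nabla^\perp\cdot H^a=f^3_a .
\end{cases}
\end{equation}
Here $R^a$ is a combination, with integer coefficients, of the $V^b$ with
$|b|<|a|$, and
\begin{gather*}
f^1_a=\sum_{(b,c)}\Delta^{-1}\nabla^\perp\cdot\nabla\cdot Q_0(U^b,U^c),\\
f^2_a=\sum_{(b,c)}\{H^b,V^c\},\qquad f^3_a=\sum_{(b,c)}\{H_2^b,H_1^c\}.
\end{gather*}
The sums run over the $2^{|a|}$ splittings of $a$ into complementary subwords,
so they are symmetric in $b$ and $c$. The bracket $\{\phi,\psi\}$ is the
$(1,2)$ entry minus the $(2,1)$ entry of
$\nabla^\perp\phi\otimes\nabla^\perp\psi$. After symmetrizing, we get
\begin{equation}\label{fQ}
\|f^1_a\|\lesssim\sum_{(b,c)}\|Q(U^b,U^c)\|,\qquad
|f^2_a|+|f^3_a|\lesssim\sum_{(b,c)}|Q(U^b,U^c)| .
\end{equation}

Now put $v^a=\nabla^\perp V^a$ and $G_k^a=\nabla^\perp H_k^a$, and apply
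$\nabla^\perp$ to \eqref{comm}. On vector fields,
$\nabla^\perp\Delta^{-1}\nabla^\perp\cdot{}=I-\nabla\Delta^{-1}\nabla\cdot{}$.
Hence
\begin{equation}\label{commv}
\begin{cases}
\partial_tv^a-\partial_kG_k^a-\mu\Delta(v^a+\nabla^\perp R^a)+\nabla p_a
 =\sum\limits_{(b,c)}\big(G_k^b\cdot\nabla G_k^c-v^b\cdot\nabla v^c\big),\\[3mm]
\partial_tG_k^a-\partial_kv^a
 =\sum\limits_{(b,c)}\big(G_k^b\cdot\nabla v^c-v^b\cdot\nabla G_k^c\big),
\end{cases}
\end{equation}
where $p_a=\sum_{(b,c)}\Delta^{-1}\nabla\cdot\nabla\cdot Q_0(U^b,U^c)$. Each
component of a summand on the right is a sum of entries of
$Q(U^b,\partial_jU^c)$, $j=1,2$.

\subsection{Local Solutions}\label{local}

We use the standard local theory, which holds for every $\mu\ge0$ and involves
neither smallness nor decay. The system for $(v,G)$ is symmetric hyperbolic, up
to the pressure and a dissipative term. The energy method (as in
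\cite[Chapter 3]{MB}; see also \cite{LLZ08}) gives, for $U_0\in H^\kappa$, a
unique maximal solution $U\in C([0,T);H^\kappa)$, and $T=\infty$ unless
$\|\nabla U(t)\|_{H^3}$ is unbounded. The constraint persists, because
$\det F-1=\nabla^\perp\cdot H-\{H_2,H_1\}$ is transported by $v$.

Under \eqref{data2} one also has $U^a\in C([0,T);H^1)$ and
$\mu\nabla V^a\in L^2_{\rm loc}([0,T);H^1)$ for $|a|\le\kappa-1$. This is the
usual persistence of regularity. One inducts on the number of letters other
than $\partial_1,\partial_2$. At each step \eqref{comm} and \eqref{commv} are
linear in the new unknowns, with coefficients and sources already controlled,
and their energy inequality applies to difference quotients along the flow of
the new letter. With this regularity, the energy identities below are justified
by mollification.

\section{Estimates for the Weighted Quantities}

With $J$ as in \eqref{J}, define
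\[
W(U)=\big(U,\ \nabla U,\ \nabla J(U)\big),\qquad
X_k=\sum_{|a|\le k}\|W(U^a)\| .
\]
The first two lemmas do not use the equations.

\subsection{Pointwise Bounds}

\begin{lem}\label{point}
For every pair $U$ and every word $c$,
\begin{align}
\jb{t-r}|\nabla U|+\jb{t+r}|g(U)|&\lesssim|W(U)|,\label{W}\\
\jb r^{1/2}|W(U^c)|+|\Omega U^c|&\lesssim X_{|c|+2}.\label{Sob}
\end{align}
\end{lem}

\begin{proof}
Expanding the squares gives $|J(U)|^2=(t^2+r^2)|U|^2+4tV\,x\cdot H$, which is
\eqref{Jid}. Applying this to $\partial_jU$, we find
\[
\sum_j|J(\partial_jU)|^2=(t-r)^2|\nabla U|^2+2tr\,|g(U)|^2 .
\]
By \eqref{g}, the right side is at least $\frac12(t+r)^2|g(U)|^2$. Since
$\partial_jJ(U)-J(\partial_jU)$ is a constant matrix times $U$, \eqref{W}
follows.

Next, $\Omega J(U)-J(\tO U)=(0,(tH+xV)^\perp,0)$. Hence
$\partial_jW(U)-W(\partial_jU)$ and $\Omega W(U)-W(\tO U)$ are both constant
matrices times $W(U)$. The bound on $W(U^c)$ thus follows from the classical
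inequality
\[
\jb r^{1/2}|u(x)|\lesssim\|u\|_{H^2}+\|\Omega u\|_{H^1}.
\]
For $r\le1$ this is Sobolev's inequality. For $r\ge1$ it holds because
\[
r|u(x)|^2\lesssim\sum_{j\le1}r\int_{\mathbb S^1}|\Omega^ju(r\omega)|^2d\omega
\le2\sum_{j\le1}\|\Omega^ju\|\,\|\partial_r\Omega^ju\| .
\]
Finally, $|\Omega U^c|\lesssim\|\tO U^c\|_{H^2}+\|U^c\|_{H^2}\lesssim X_{|c|+2}$,
since $W$ contains the gradient.
\end{proof}

\subsection{Estimate of the Null Forms}

\begin{lem}\label{bilinear}
Let $b,c$ be words, and let $\{U^b,U^c\}$ stand for all brackets of a component
of $U^b$ with a component of $U^c$. Then
\begin{align}
\|\jb{t+r}Q(U^b,U^c)\|&\lesssim\jb t^{-1/2}X_{|b|}\,X_{|c|+2},\label{B1}\\
\|Q(U^b,U^c)\|&\lesssim
\Big(\jb t^{-1/2}\Big\|\frac{g(U^b)}{\jb{t-r}}\Big\|
+\jb t^{-1}\|\nabla U^b\|\Big)X_{|c|+2},\label{B2}\\
\jb t\,\|\{U^b,U^c\}\|&\lesssim E_{|b|+1}^{1/2}\,X_{|c|+2}.\label{B3}
\end{align}
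\end{lem}

\begin{proof}
By \eqref{null} and Lemma \ref{point},
\[
|Q(U^b,U^c)|\lesssim
\Big(\frac{|g(U^b)|}{\jb{t-r}}+\frac{|\nabla U^b|}{\jb{t+r}}\Big)
\frac{X_{|c|+2}}{\jb r^{1/2}} .
\]
By \eqref{W}, the expression in parentheses is
$\lesssim\jb{t-r}^{-1}\jb{t+r}^{-1}|W(U^b)|$. Since
$\jb r^{1/2}\jb{t-r}\gtrsim\jb t^{1/2}$, this gives \eqref{B1}. For \eqref{B2},
use $\jb r\gtrsim\jb t$ where $r\ge t/2$, and
$|g(U^b)|/\jb{t-r}\lesssim|\nabla U^b|/\jb t$ elsewhere. Estimate \eqref{B3}
follows from \eqref{bracket}, with Lemma \ref{point} applied to the second
factor.
\end{proof}

\subsection{The Weighted $L^2$ Estimate}

We first prove a linear estimate at a fixed time.

\begin{lem}\label{linear}
Suppose that
\[
\partial_tV-\nabla\cdot H-\mu\Delta V=f^1,\qquad
\partial_tH-\nabla V=f^2,\qquad\nabla^\perp\cdot H=f^3 .
\]
Then $\|W(U)\|+\mu t\|\Delta V\|\lesssim\Theta$, where
\[
\Theta=\sum_{|a|\le2}\|U^a\|
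+t\big(\|f^1\|+\|f^2\|+\|\nabla\cdot f^2\|\big)+\|(t+r)f^3\| .
\]
\end{lem}

\begin{proof}
Assume $\Theta<\infty$. Put $h=\nabla\cdot H$, $m=\mu t\|\Delta V\|$ and
\[
A=x\cdot\nabla V+th+\mu t\Delta V,\qquad B=x\cdot\nabla H+t\nabla V .
\]
The equations say that $A=SV-tf^1$ and $B=SH-tf^2$. Hence
\[
\|A\|+\|B\|+\|\nabla\cdot B\|\lesssim\Theta,\qquad
\nabla\cdot B=x\cdot\nabla h+h+t\Delta V .
\]
In particular $r\nabla U$ and $x\cdot\nabla h$ lie in $L^2$, which justifies the
integrations by parts below.

Differentiate the moments, using $|\partial_jH_k-\partial_kH_j|\le|f^3|$:
\begin{align*}
\nabla(tV+x\cdot H)&=B+O(|H|+r|f^3|),\\
\nabla(x^\perp\cdot H)&=\Omega H+O(|H|+r|f^3|),\\
\nabla\cdot(tH+xV)&=A+2V-\mu t\Delta V,\\
\nabla^\perp\cdot(tH+xV)&=tf^3-\Omega V .
\end{align*}
Since $\|\nabla\Phi\|^2=\|\nabla\cdot\Phi\|^2+\|\nabla^\perp\cdot\Phi\|^2$ for
every vector field with $\nabla\Phi\in L^2$, we obtain
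\begin{equation}\label{Wm}
\|W(U)\|\lesssim\Theta+m .
\end{equation}

It remains to bound $m$. Write $(\cdot,\cdot)$ for the $L^2$ inner product. In
two dimensions, $(x\cdot\nabla V,\Delta V)=0$ and $(x\cdot\nabla h+h,h)=0$.
Therefore
\begin{equation}\label{visc}
\mu t\|\Delta V\|^2=(A,\Delta V)-(\nabla\cdot B,h).
\end{equation}
Let $y=\min(r,t)\,\omega$, so that $|y|\le t$ and $|\nabla y|\lesssim1$. By
\eqref{W}, the function
\[
\rho=th+y\cdot\nabla V=\nabla\cdot(tH+xV)-2V-(r-t)_+\,\partial_rV
\]
satisfies $|\rho|\lesssim|W(U)|$. Multiply \eqref{visc} by $\mu t$, insert
$th=\rho-y\cdot\nabla V$, and integrate by parts once:
\[
m^2=\mu t\,(A,\Delta V)-\mu\,(\nabla\cdot B,\rho)
-\mu\,\big(B,\nabla(y\cdot\nabla V)\big)
\lesssim\Theta\,\big(m+\|W(U)\|\big).
\]
Here we used $\|\nabla^2V\|=\|\Delta V\|$ and $\mu\le1$. With \eqref{Wm} this
gives $m^2\lesssim\Theta m+\Theta^2$, so $m\lesssim\Theta$.
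\end{proof}

We return to the solution of \eqref{sys}--\eqref{constr}. The only bootstrap
assumption is
\begin{equation}\label{boot}
X_{\kappa-5}\le\delta ,
\end{equation}
where $\delta\in(0,1)$ will be chosen small in terms of $\kappa$ and $\gamma$.
Set
\begin{gather*}
\cF=\cE_\kappa+E_{\kappa-1},\qquad
\cG=\sum_{|a|\le\kappa-1}\Big\|\frac{g(U^a)}{\jb{t-r}}\Big\|^2,\\
N_k=\sum_{\substack{|b|+|c|\le k\\ |b|,|c|\le\kappa-1}}\|Q(U^b,U^c)\| .
\end{gather*}

\begin{lem}\label{nonlinear}
If \eqref{boot} holds at time $t$ and $\delta$ is small, then
\begin{gather}
X_{\kappa-5}\lesssim E_{\kappa-3}^{1/2},\qquad
X_{\kappa-3}\lesssim E_{\kappa-1}^{1/2},\label{X}\\
N_{\kappa-3}\lesssim\jb t^{-3/2}\cF^{1/2}E_{\kappa-3}^{1/2},\label{Nlow}\\
N_\kappa\lesssim\delta\big(\jb t^{-1/2}\cG^{1/2}+\jb t^{-1}\cF^{1/2}\big).
\label{Nhigh}
\end{gather}
\end{lem}

\begin{proof}
Let $k\in\{\kappa-5,\kappa-3\}$. The identity
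\begin{equation}\label{rgrad}
r\nabla=\omega\,(S-t\partial_t)+\omega^\perp\Omega
\end{equation}
and Section \ref{local} show that $X_k$ is finite and continuous in $t$. Apply
Lemma \ref{linear} to \eqref{comm} for $|a|\le k$. The term
$\mu t\|\Delta R^a\|$ is controlled by the left side of the same estimate for
shorter words. By induction on $|a|$ and \eqref{fQ},
\[
X_k\lesssim E_{k+2}^{1/2}+\sum_{|b|+|c|\le k}\|\jb{t+r}Q(U^b,U^c)\|
+\sum_{|b|+|c|\le k+1}t\,\|\{U^b,U^c\}\| ,
\]
where the last sum accounts for $\nabla\cdot f^2_a$. By symmetry we may take
$|c|\le|b|$ throughout this proof. In both sums
$|c|+2\le\frac{\kappa-2}2+2\le\kappa-5$. So \eqref{B1}, \eqref{B3} and
\eqref{boot} give $X_k\lesssim E_{k+2}^{1/2}+\delta X_k$, which proves
\eqref{X}.

Next, \eqref{B1} gives
$N_{\kappa-3}\lesssim\jb t^{-3/2}X_{\kappa-3}X_{\kappa-5}$, and \eqref{Nlow}
follows.

For \eqref{Nhigh}, use \eqref{B2} whenever $|c|+2\le\kappa-5$. Since
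$|c|\le\kappa/2$, the only other case is $\kappa=12$ and $|b|=|c|=6$. There
\eqref{B1} and \eqref{X} give the bound
$\jb t^{-3/2}X_6X_8\lesssim\delta\jb t^{-3/2}\cF^{1/2}$.
\end{proof}

\section{Energy Estimates}

We work on a time interval, starting at $0$, on which \eqref{boot} holds.

\subsection{The Ghost Weight Estimate}

Let $q=\arctan(r-t)$ and $q'=\jb{t-r}^{-2}$, so that $\partial_tq=-q'$,
$\nabla q=q'\omega$ and $e^q\simeq1$. Let $|a|\le\kappa-1$. Multiply the
equations \eqref{commv} by $e^qv^a$ and $e^qG_k^a$, add, and integrate. By
\eqref{g},
\[
\frac12\frac d{dt}\int e^q|\nabla U^a|^2+\frac12\int e^qq'|g(U^a)|^2
+\mu\int e^q|\nabla v^a|^2=I_1+I_2+I_3+I_4 .
\]
We describe and estimate the four terms in turn.

The remaining viscous terms are
\begin{align*}
I_1&=-\mu\int e^qq'\,\partial_rv^a\cdot v^a
-\mu\int\partial_j\nabla^\perp R^a\cdot\partial_j(e^qv^a)\\
&\le\frac\mu2\int e^q|\nabla v^a|^2+CD_{\kappa-1}
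+C\mu\sum_{|b|<|a|}\|\Delta V^b\|^2 .
\end{align*}
Since $\nabla\cdot v^a=0$, the pressure contributes
\[
I_2=\int e^qq'\,p_a\,\omega\cdot v^a\lesssim N_\kappa\,\cF^{1/2}.
\]
The term $I_3$ comes from the splittings in which $b$ is not empty. For these,
$|c|+1\le\kappa-1$ and $|b|+|c|+1\le\kappa$, so $Q(U^b,\partial_jU^c)$ occurs in
$N_\kappa$. Thus $I_3\lesssim N_\kappa\cF^{1/2}$.

The splitting with $b$ empty gives the transport terms. As $v$ and $G_k$ are
divergence free,
\begin{align*}
I_4&=\int e^q\Big(G_k\cdot\nabla(v^a\cdot G_k^a)
-\frac12v\cdot\nabla|\nabla U^a|^2\Big)\\
&=\int e^q\Big(\frac12\{V,q\}|\nabla U^a|^2-\{H_k,q\}\,v^a\cdot G_k^a\Big).
\end{align*}
By \eqref{bracket} and \eqref{Sob},
$\jb t|\{U,q\}|\lesssim|\Omega U|+|\nabla U|\lesssim\delta$. Hence
$I_4\lesssim\delta\jb t^{-1}\cF$.

Now integrate in time. Since $\|\nabla v^b\|=\|\Delta V^b\|$, induction on $|a|$
removes the last sum in the bound for $I_1$. We obtain
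\begin{equation}\label{ghost}
\cE_\kappa(t)+\int_0^t(\cD_\kappa+\cG)\,d\tau\lesssim\cE_\kappa(0)
+\int_0^t\Big(D_{\kappa-1}+N_\kappa\cF^{1/2}+\frac{\delta\cF}{\jb\tau}\Big)d\tau .
\end{equation}

\subsection{The Highest-order Estimate}

Pairing the evolution equations in \eqref{comm} with $U^a$ gives
\[
\frac12\frac d{dt}\|U^a\|^2+\mu\|\nabla V^a\|^2
=-\mu(\nabla R^a,\nabla V^a)+(f^1_a,V^a)+(f^2_a,H^a).
\]
By \eqref{fQ}, Young's inequality and the same induction on $|a|$,
\begin{equation}\label{standard}
E_k(t)+\int_0^tD_k\,d\tau\lesssim E_k(0)+\int_0^tN_kE_k^{1/2}\,d\tau,
\qquad k\le\kappa-1 .
\end{equation}
Add to \eqref{ghost} a large multiple of \eqref{standard} with $k=\kappa-1$.
This absorbs $D_{\kappa-1}$. By \eqref{Nhigh},
$N_\kappa\cF^{1/2}\lesssim\delta(\cG+\jb t^{-1}\cF)$, and so
\[
\cF(t)+\int_0^t(\cD_\kappa+D_{\kappa-1}+\cG)\,d\tau
\le C_1\cF(0)+C_1\delta\int_0^t\Big(\cG+\frac{\cF}{\jb\tau}\Big)d\tau
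\]
with $C_1=C_1(\kappa)$. Fix $\delta$ so small that Lemma \ref{nonlinear} applies
and $C_1\delta\le\gamma$. Then $\cG$ is absorbed on the left. Since
$\int_0^t\jb\tau^{-1}d\tau\le\log(2\jb t)$, Gronwall's inequality and
\eqref{data2} give \eqref{high}.

\subsection{The Lower-order Estimate and Global Existence}

Insert \eqref{Nlow} and \eqref{high} into \eqref{standard} with $k=\kappa-3$:
\[
E_{\kappa-3}(t)+\int_0^tD_{\kappa-3}\,d\tau\lesssim\epsilon^2
+M\int_0^t\jb\tau^{-\frac32+\frac\gamma2}E_{\kappa-3}\,d\tau .
\]
The weight is integrable, uniformly in $\gamma<\frac18$, so Gronwall's
inequality gives \eqref{low}.

By \eqref{X} and \eqref{low}, $X_{\kappa-5}\le C_2\,\epsilon\,e^{C_0M}$ for as
long as \eqref{boot} holds. By \eqref{rgrad} and \eqref{data2}, the same bound
holds at $t=0$ without any assumption. We may take $C_2\ge1$. Choose
\[
\epsilon_0=\frac{\delta}{2C_2}\,e^{-C_0M}<e^{-M}.
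\]
Then \eqref{boot} holds initially and improves itself to
$X_{\kappa-5}\le\delta/2$. By continuity it holds on all of $[0,T)$, and so do
\eqref{high} and \eqref{low}. In particular $\|\nabla U\|_{H^3}$ stays bounded,
so $T=\infty$. This proves Theorem \ref{main} for $0\le\mu\le1$. \qed

\section{Large Viscosity and Time Derivatives}

\subsection{Global Existence for $\mu\ge1$}

This is the classical dissipative argument (compare \cite{LLZ05,LLZ08}), with
the dependence on $\mu$ recorded. Let $w=(v,G_1,G_2)$ and
\[
n=\|w\|_{H^3},\qquad d=\|\nabla w\|_{H^2},\qquad d_v=\|\nabla v\|_{H^3},\qquad
L=(v,\partial_kG_k)_{H^2}.
\]
Use \eqref{commv} for words in $\partial_1,\partial_2$ of length at most three.
In the unweighted energy identity, the pressure and the transport terms drop
out. Every other term has three differentiated factors, one of which is a
derivative of $v$. Hence
\[
\frac12\frac d{dt}n^2+\mu d_v^2\lesssim n\,d\,d_v
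\le n\,(\mu d_v^2+\mu^{-1}d^2).
\]
The field $\partial_kG_k$ is divergence free, so the same equations give
\[
\frac{dL}{dt}=\|\partial_kG_k\|_{H^2}^2+\mu(\Delta v,\partial_kG_k)_{H^2}
-\|\nabla v\|_{H^2}^2+O(nd^2).
\]
By \eqref{constr}, $\|\partial_1G_2-\partial_2G_1\|_{H^2}\lesssim nd$. The
div--curl identity then yields $dL/dt\ge\frac12d^2-C\mu^2d_v^2$ for small $n$.

For a small absolute constant $\eta>0$, the quantity $n^2-\eta\mu^{-1}L$ is
therefore comparable to $n^2$, and it is nonincreasing while $n$ is below an
absolute constant. After decreasing $\epsilon_0$ if necessary, we get
$n(t)\lesssim n(0)\lesssim\epsilon$ and $T=\infty$. This completes the proof of
Theorem \ref{main}. \qed

\subsection{Proof of the Assertions in Remark \ref{rem}}\label{sharp}

(i) Choose $\phi\in C_c^\infty$ with
$\|\partial_1\nabla\phi\|\ne\|\partial_2\nabla\phi\|$, and let $\chi$ be the
time-$s$ map of the field $\nabla^\perp\phi$. Take
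\[
V_0=0,\qquad H_0=(\chi(x)-x)^\perp=-s\nabla\phi+O(s^2).
\]
Then \eqref{constr} holds because $\det\nabla\chi=1$. Fix $s>0$ so small that
\eqref{data} holds and that $P=\int G_k\otimes G_k\,dx\,|_{t=0}$ is not a
multiple of the identity. Thus $\xi^\perp\cdot P\xi$ does not vanish
identically.

Suppose that \eqref{low}, without time derivatives, held for all $\mu$. Let
$\theta\in(0,1)$, and let a bar denote the average over $0\le t\le\theta\mu$. By
Cauchy--Schwarz, $\int_0^{\theta\mu}\|\nabla V\|\,dt\lesssim\theta^{1/2}$. On
this interval the equation for $H$ gives $\|H-H_0\|\lesssim\theta^{1/2}$, and
interpolation gives $\|\nabla(H-H_0)\|\lesssim\theta^{1/4}$. Consequently
\[
\big\|\overline{Q_0(U,U)}-Q_0(U_0,U_0)\big\|_{L^1}
\lesssim\theta^{1/4}+\theta^{-1}\mu^{-2}.
\]
Let $f=\Delta^{-1}\nabla^\perp\cdot\nabla\cdot\overline{Q_0(U,U)}$. Fix $\theta$
small and let $\mu$ be large. Then $\hat f(\xi)$ is close to
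$|\xi|^{-2}\xi^\perp\cdot P\xi$ near $\xi=0$. So $|\hat f|$ is bounded below on a
fixed sector with vertex at $0$, and
\[
\int_{|\xi|>1/\mu}|\xi|^{-2}|\hat f(\xi)|^2\,d\xi\gtrsim\log\mu .
\]
But averaging the equation for $V$ gives
\[
f=(\theta\mu)^{-1}V(\theta\mu)-\nabla\cdot(\overline H+\mu\nabla\overline V),
\qquad\mu\|\nabla\overline V\|\lesssim\theta^{-1/2}.
\]
So the same integral is $O(\theta^{-2})$. This is a contradiction as
$\mu\to\infty$.

(ii) If $\mu=0$, then \eqref{comm} expresses $\partial_tU^a$ through
$\nabla U^a$ and Riesz transforms of products $\nabla U^b\,\nabla U^c$. For
$|b|+|c|\le\kappa-1$, the factor with the shorter word is bounded in $L^\infty$
by terms of $E_{\kappa-3}^{1/2}$ with no additional time derivative. Since
$\epsilon\le1$, induction on the number of time derivatives gives \eqref{data2}
from \eqref{data}, with $K=K(\kappa)$.

If $\mu>0$, take $H_0=0$ and a small, radial, compactly supported
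$V_0\in H^\kappa\setminus H^{\kappa+1}$. Then \eqref{constr} and \eqref{data}
hold. At $t=0$ the nonlinear term in the equation for $V$ is
$-\Delta^{-1}\{V_0,\Delta V_0\}=0$, so
$\partial_tV(0)=\mu\Delta V_0\notin H^{\kappa-1}$. Hence $\cE_\kappa(0)=\infty$
when $\partial_t$ is a letter. \qed

\end{document}
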